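\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{center}
{\Large The first homology of equivariant diffeomorphism groups:\\
an elementary proof and a correction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abe and Fukui on the equivariant diffeomorphism group of a representation $V$ of a finite group $G$, and correct its second part. If $V^G\neq0$, the group is perfect. If $V^G=0$, its first homology is detected by the derivative at the origin, lifted to the universal covering group. The original statement, which omits the lift, holds when $V$ has no summand of complex type. It is false for rotation groups of the plane of order at least three.
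\end{abstract}

\section{Introduction}

For a smooth $G$-manifold $N$, write $\D_G(N)$ for the group of equivariant $C^\infty$ diffeomorphisms that can be joined to the identity by a compactly supported equivariant isotopy. The first homology $H_1$ of a group is its abelianization. For trivial $G$, Thurston \cite{Th} showed that $H_1(\D_G(N))=0$. Haller, Rybicki and Teichmann \cite{HRT} and Mann \cite{Man} gave short proofs in dimensions at least two, taking as given Herman's theorem on circle diffeomorphisms.

Let $V$ be a real representation of a finite group $G$, and let $\Aut_G(V)_0$ be the identity component of its group of equivariant linear automorphisms. The main theorem of Abe and Fukui \cite[Theorem 2.1]{AF} makes two assertions:
\begin{itemize}
\item[(I)] if $V^G\ne0$, then $\D_G(V)$ is perfect;
\item[(II)] if $V^G=0$, then the map $\mathfrak D(f)=df(0)$ induces an isomorphism $\mathfrak D_*:H_1(\D_G(V))\to H_1(\Aut_G(V)_0)$.
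\end{itemize}
Their proof is an induction on $|G|$. It relies on Thurston's theorem, an equivariant theorem of Tsuboi on leaf preserving diffeomorphisms, a parameter version of Sternberg's linearization theorem \cite{St}, and fragmentation and commutator lemmas from their earlier work. Schwarz \cite{Sc} later solved the corresponding problem for the Lie algebra of equivariant vector fields.

We prove (I) in full. \emph{Assertion (II) is false as stated}: Example \ref{ex:rot} is a counterexample. We prove a corrected form for every $V$ with $V^G=0$. It identifies the kernel of $\mathfrak D_*$, and gives (II) whenever $V$ has no irreducible summand of complex type.

The proof uses none of the results just listed, no Nash--Moser theorem, and no induction on isotropy groups. Its tools are flows, Fourier series and the ordinary implicit function theorem. The main observation is the following. If $V=W\times\R$ with $G$ acting trivially on $\R$, then on any bounded set the equivariant vector fields are generated, over the invariant functions, by finitely many fields \emph{each of which is conjugate to $\partial/\partial t$}. Hence every diffeomorphism near the identity is a product of diffeomorphisms that move points along parallel lines, in suitable coordinates. This treats all orbit types at once and leaves a one-dimensional problem.

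Several ingredients are adapted from earlier work. Factorization into leaf preserving maps is the strategy of \cite{HT,HRT,Man}; compare also \cite{AC}. Lemma \ref{lem:circle} is a case of Herman's theorem \cite{H1}. The idea of avoiding the Nash--Moser theorem by passing to a derivative cocycle is also Herman's \cite{H2}, and we obtain regularity by the translation device of Ebin and Marsden \cite{EM}. Proposition \ref{prop:vert} is essentially Tsuboi's theorem \cite[Theorem 3.1]{AF} for one-dimensional leaves, and our passage from the circle to the line is a form of Mather's rolling up \cite{Mat}. Lemma \ref{lem:gen} is a known finiteness result \cite{P}, which we prove by interpolation in the manner of Kergin \cite{K}. The use of a dilation in Proposition \ref{prop:origin} comes from \cite{AF}; we replace Sternberg's theorem there by the classical limit of Koenigs.

In \S2 we state the theorem and work out the planar cases. The one-dimensional problem is solved in \S3. The two parts of the theorem are proved in \S4 and \S5. We do not revisit the applications in \cite[\S\S4--7]{AF}.

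\section{The first homology of $\D_G(V)$ and the planar cases}

Fix an invariant inner product on $V$. An \emph{isotopy} is a smooth family $(f_s)_{0\le s\le1}$ of equivariant diffeomorphisms with $f_0=\id$. It is \emph{compactly supported} if all $f_s$ are the identity outside one compact set. We put $[a,b]=aba^{-1}b^{-1}$, write $H_1$ additively, and denote the class of $f$ by $\cl f$.

Suppose that $V^G=0$, so that equivariant maps fix the origin. Let $A=\Aut_G(V)_0$. Its universal covering group $\tilde A$ consists of the smooth paths starting at $1$, up to homotopy with fixed ends, multiplied pointwise. An isotopy $(f_s)$ of $V$ gives an element $(df_s(0))$ of $\tilde A$. Define subgroups
$$\Lambda\subset\Pi\subset H_1(\tilde A)$$
as follows. The group $\Pi$ is the image of $\pi_1(A)$, so that $H_1(A)=H_1(\tilde A)/\Pi$. The group $\Lambda$ consists of the classes of the loops $(df_s(0))$, where $(f_s)$ is compactly supported and $f_1=\id$. Two isotopies with the same end differ by such a closed one. Therefore $f_1\mapsto (df_s(0))$ defines a homomorphism
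$$\ell:\D_G(V)\to H_1(\tilde A)/\Lambda .$$

\begin{theo}\label{th:main}
$(1)$ If $V^G\neq0$, then $H_1(\D_G(V))=0$.

\noindent
$(2)$ If $V^G=0$, then $\ell$ induces an isomorphism $H_1(\D_G(V))\cong H_1(\tilde A)/\Lambda$. Consequently $\mathfrak D_*$ is onto, and its kernel is isomorphic to $\Pi/\Lambda$.
\end{theo}

Let $d$ be the number of inequivalent irreducible summands of $V$. Let $d_2$ be the number of these that have complex type, that is, endomorphism algebra $\C$.

\begin{cor}\label{cor}
If $V^G=0$, then
$$H_1(\D_G(V))\cong(\R^{d-d_2}\times\C^{d_2})/\Lambda,\qquad \Lambda\subset\Pi=(2\pi i\Z)^{d_2}.$$
Assertion {\rm(II)} holds if and only if $\Lambda=\Pi$. In particular it holds if $d_2=0$, and then $H_1(\D_G(V))\cong\R^d$.
\end{cor}

\begin{proof}
By Schur's lemma, $A$ is a product of $d$ groups of the forms $GL^+(k,\R)$, $GL(k,\mathbf H)$ and $GL(k,\C)$. Connected semisimple Lie groups are perfect. A factor of the first two kinds is $\R_{>0}$ times such a group, so it contributes $\R$ to $H_1(\tilde A)$ and nothing to $\Pi$. A factor of the third kind has universal cover $\C\times SL(k,\C)$. It contributes $\C$ through $\log\det$, and its loops give $2\pi i\Z$.
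\end{proof}

We do not determine $\Lambda$ for every representation with $d_2>0$. In the plane this is easy.

\begin{ex}\label{ex:rot}
Let $G=\Z_n$, $n\ge3$, act on $V=\C$ by rotations. Then $H_1(\D_G(V))\cong\C$, and $\mathfrak D_*$ has infinite cyclic kernel.
\end{ex}

\begin{proof}
Here $A=\C^*$ and $\tilde A=\C$. Let $(f_s)$ be a compactly supported isotopy with $f_1=\id$. The Jacobian $|\partial_zf_s|^2-|\partial_{\bar z}f_s|^2$ is positive, so $\partial_zf_s$ never vanishes. The winding number of the loop $s\mapsto\partial_zf_s(z)$ is therefore independent of $z$, and it is zero for large $|z|$. At $z=0$ this loop is $df_s(0)$. Hence $\Lambda=0$, and Corollary \ref{cor} applies.
\end{proof}

The failure of (II) can be seen without Theorem \ref{th:main}. Since $\Lambda=0$, the logarithm of $df(0)$, continued along any compactly supported isotopy, is a homomorphism $\ell:\D_G(\C)\to\C$. Take a compactly supported function $\beta$ equal to $1$ near $0$, and consider the isotopy $\tau_s(z)=e^{2\pi is\beta(|z|)}z$. Then $d\tau_1(0)=1$ but $\ell(\tau_1)=2\pi i$. So $\tau_1$ lies in the kernel of $\mathfrak D$ and is not a product of commutators.

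The gap in \cite{AF} is at the end of the proof of Proposition 3.4 there. A diffeomorphism that is the identity near $0$ is fragmented into pieces isotopic to the identity away from $0$. The twist $\tau_1$ has no such fragmentation.

\begin{ex}
For the other nontrivial finite subgroups of $O(2)$, the group $H_1(\D_G(\R^2))$ is as stated in \cite{AF}. It is $0$ for a single reflection, $\R$ for $\{\pm1\}$, $\R^2$ for the dihedral group of order $4$, and $\R$ for the larger dihedral groups.
\end{ex}

\begin{proof}
In the first case $V^G\ne0$. In the others $d_2=0$, and $d=1,2,1$ respectively.
\end{proof}

\section{Diffeomorphisms along parallel lines}

\begin{lem}\label{lem:conj}
Let $(a_s)$ be an isotopy of $N$, with arbitrary support. For every $f\in\D_G(N)$, the map $a_1fa_1^{-1}$ lies in $\D_G(N)$ and has the same class as $f$.
\end{lem}

\begin{proof}
Multiply the vector field generating $(a_s)$ by an invariant function of compact support that equals $1$ on $\bigcup_s a_s(\supp f)$. The new time-one map $b\in\D_G(N)$ agrees with $a_1$ on $\supp f$. Thus $a_1fa_1^{-1}=bfb^{-1}$.
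\end{proof}

Put $\alpha=\sqrt2$ and $T^a(t)=t+a$. Call a diffeomorphism of $\R$ \emph{periodic} if it commutes with $T^1$.

\begin{lem}\label{lem:circle}
There is $\varepsilon>0$ with the following property. To each periodic $f$ with $\|\log f'\|_{C^3}<\varepsilon$ one can assign a periodic $h$ and a number $\lambda$ such that
$$f=T^\lambda h\,T^\alpha h^{-1}.$$
If $f=\id$, then $h=\id$ and $\lambda=-\alpha$. If $f_x(t)$ is smooth in $(x,t)$, where $x$ ranges over a manifold, then so are $h_x(t)$ and $\lambda(x)$.
\end{lem}

\begin{proof}
Let $\cH^k$ be the Sobolev space of real $1$-periodic functions with $k$ derivatives in $L^2$. Recall that for $k\geq1$ it is a Banach algebra of continuous functions, and that substitution into a smooth function is a smooth operation on it, also jointly with parameters.

If $n\neq0$ and $m$ is the integer nearest to $n\alpha$, then $1\le|2n^2-m^2|\le4|n|\,|n\alpha-m|$. Hence $|e^{2\pi in\alpha}-1|\ge1/|n|$. So the formula
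$$L\Big(\sum_n v_ne^{2\pi int}\Big)=\sum_{n\ne0}\frac{v_n}{e^{2\pi in\alpha}-1}\,e^{2\pi int}$$
defines a bounded operator $L:\cH^2\to\cH^1$. It commutes with translations, and $(Lv)(t+\alpha)-(Lv)(t)=v(t)-v_0$.

For $\phi\in\cH^1$ put $h_\phi(t)=\int_0^te^\phi\big/\int_0^1e^\phi$. The map $\phi\mapsto h_\phi-\id$ is smooth from $\cH^1$ to $\cH^2$, so it gains the derivative that $L$ loses. With $u=\log f'$, consider
$$\Psi_u:\cH^1\to\cH^1,\qquad\Psi_u(\phi)=L(u\circ h_\phi).$$
On the closed unit ball $B$ of $\cH^1$, the map $\phi\mapsto h_\phi-\id$ and its differential are bounded. By the chain rule, $u\circ h_\phi$ and $u'\circ h_\phi$ have $\cH^2$-norm at most $C\|u\|_{C^3}$ there. Thus for small $\varepsilon$ we have $\|\Psi_u\|\le\frac12$ and $\|d\Psi_u\|\le\frac12$ on $B$, and $\Psi_u$ has a unique fixed point $\phi\in B$. It is $0$ if $f=\id$.

Set $h=h_\phi$. Exponentiating $\phi(t+\alpha)-\phi(t)=u(h(t))+\kappa$, where $\kappa$ is a constant, gives
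$$h'(t+\alpha)=e^\kappa(f\circ h)'(t).$$
Both derivatives have integral $1$ over a period, so $\kappa=0$. Hence $f(h(t))=h(t+\alpha)+\lambda$, with $\lambda=f(0)-h(\alpha)$.

So far $h$ is only a $C^1$ diffeomorphism. Given a smooth family $f_x$, let $\phi_{x,\tau}$ be the fixed point for the translate $u_x(\cdot+\tau)$. By the implicit function theorem, $\phi_{x,\tau}\in\cH^1$ depends smoothly on $(x,\tau)$. So $p(x,\tau)=h_{\phi_{x,\tau}}'(0)$ is a smooth positive function.

Now put $\sigma=h_x^{-1}(\tau)$ and $\psi=\phi_{x,0}(\cdot+\sigma)\in B$. Then $h_\psi=h_x(\cdot+\sigma)-\tau$. Since $L$ commutes with translations, $\psi$ is a fixed point for $u_x(\cdot+\tau)$, so $\psi=\phi_{x,\tau}$. This shows that $p(x,\tau)=h_x'(h_x^{-1}(\tau))$. Therefore
$$h_x^{-1}(\tau)=\int_0^\tau\frac{dr}{p(x,r)}$$
is smooth in $(x,\tau)$. The smoothness of $h_x(t)$ and $\lambda(x)$ follows.
\end{proof}

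Let $M$ be a $G$-manifold, and let $G$ act trivially on $\R$. An equivariant diffeomorphism of $M\times\R$ is \emph{vertical} if it has the form $f(x,t)=(x,f_x(t))$ with every $f_x$ increasing. It is then the end of the linear isotopy $(1-s)t+sf_x(t)$. So Lemma \ref{lem:conj} applies to conjugation by $f$, and $f\in\D_G(M\times\R)$ if its support is compact.

\begin{prop}\label{prop:vert}
A vertical diffeomorphism $f$ with compact support has class $0$ in $H_1(\D_G(M\times\R))$.
\end{prop}

\begin{proof}
After conjugating by an affine map of $\R$, we may assume that $\supp f\subset K\times(0,1)$ with $K$ compact. After subdividing the linear isotopy, we may also assume that $\|\log f_x'\|_{C^3}<\varepsilon$ for all $x$. Let $\hat f_x$ be the periodic diffeomorphism that equals $f_x$ on $[0,1]$. Lemma \ref{lem:circle} gives
$$\hat f_x=T^{\lambda(x)}h_xT^\alpha h_x^{-1}.$$
The data $h_x$ and $\lambda(x)$ depend only on $f_x$. They are thus $G$-invariant, and equal to $\id$ and $-\alpha$ for $x\notin K$.

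Choose a smooth $\chi:\R\to[0,1]$ that vanishes near $-\infty$ and equals $1$ on $[0,\infty)$. Take $|\chi'|$ so small that $\tilde h_x=\id+\chi\cdot(h_x-\id)$ has positive derivative for all $x$. This defines a vertical diffeomorphism $\tilde h$. Let $S^a$ be the flow of $\chi(t)\,\partial/\partial t$, put $S=S^1$, and let $S^\lambda(x,t)=S^{\lambda(x)}(x,t)$.

The vertical diffeomorphisms $k$ for which $[k,S]$ has compact support form a group $\mathcal E$. By Lemma \ref{lem:conj} and the identity $[kk',S]=k[k',S]k^{-1}[k,S]$, the map
$$c:\mathcal E\to H_1(\D_G(M\times\R)),\qquad c(k)=\cl{[k,S]},$$
is a homomorphism. By the same lemma it vanishes on elements of compact support. It vanishes on $S^\alpha$ and $S^\lambda$, because they commute with $S$. Note also that $\tilde h\in\mathcal E$.

Define $k$ by $k_x=\id$ on $(-\infty,0]$ and $k_x=\hat f_x$ on $[0,\infty)$. Since $S$ translates $[0,\infty)$ onto $[1,\infty)$, we have $[k,S]=f$. On the other hand, $k$ agrees with $S^\lambda\tilde hS^\alpha\tilde h^{-1}$ outside a compact set: both equal $\hat f$ for $t\gg0$, and both are the identity for $t\ll0$ and for $x\notin K$. Hence
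$$\cl f=c(k)=c(S^\lambda)+c(\tilde h)+c(S^\alpha)-c(\tilde h)=0.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{th:main} (1)}

Let $X_1,\dots,X_m$ be a basis of the space of equivariant polynomial maps $V\to V$ of degree less than $|G|$.

\begin{lem}\label{lem:gen}
Every smooth equivariant map $F:V\to V$ can be written as $\sum c_iX_i$ with smooth invariant functions $c_i$. If $F$ depends smoothly on parameters, so do the $c_i$.
\end{lem}

\begin{proof}
Write $G=\{g_1,\dots,g_n\}$. Apply the formula
$$F(z)=F(y)+\sum_j(z-y)_j\int_0^1\partial_jF(y+r(z-y))\,dr$$
with $y=g_1x$. Then apply it with $y=g_2x$ to each of the integrals, regarded as functions of $z$, and continue in this way. After $n$ steps,
$$F(z)=Q_x(z)+\sum_{j_1,\dots,j_n}(z-g_1x)_{j_1}\cdots(z-g_nx)_{j_n}F_{j_1\dots j_n}(x,z).$$
Here $Q_x$ is a polynomial map of degree less than $n$, whose coefficients are smooth in $x$ and the parameters. The last sum vanishes for $z\in Gx$, so $Q_x=F$ on $Gx$. The average
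$$\bar Q_x(z)=\frac1{n^2}\sum_{g,g'\in G}g^{-1}Q_{g'x}(gz)$$
is equivariant in $z$ and invariant in $x$, and $\bar Q_x(x)=F(x)$. Expand $\bar Q_x$ in the basis $X_i$.
\end{proof}

If $V^G\ne0$, then $V=W\times\R$ with trivial action on $\R$. So Theorem \ref{th:main} (1) is the case $U=V$ of the next result.

\begin{theo}\label{th:prod}
Let $U\subset V$ be an invariant open set that is equivariantly diffeomorphic to a product $M\times\R$, with trivial action on $\R$. Then $\D_G(U)$ is perfect.
\end{theo}

\begin{proof}
It suffices to show that $\cl{f_s}=0$ for small $s$, for every compactly supported isotopy $(f_s)$ of $U$. Indeed, applying this to $f_{s_0\pm s}f_{s_0}^{-1}$ shows that $\cl{f_s}$ is locally constant in $s$.

\emph{First step: the generators.} Let $O$ be an invariant open neighborhood of the support of the isotopy, relatively compact in $U$. Let $\beta$ be an invariant function with compact support in $U$ that equals $1$ on $O$. Let $t$ be the $\R$-coordinate on $U$, and put
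$$Z_0=\partial/\partial t,\qquad Z_i=Z_0+\delta\beta X_i\quad(1\le i\le m),$$
where $\delta>0$ is so small that $dt(Z_i)\ge\frac12$. Each $Z_i$ equals $Z_0$ outside a compact set, so it has a complete flow $Z_i^r$. Each of its orbits meets $\{t=0\}$ exactly once, and transversally. Thus $(y,r)\mapsto Z_i^r(y,0)$ is an equivariant diffeomorphism $M\times\R\to U$. In these coordinates Proposition \ref{prop:vert} says:
\begin{itemize}
\item[(a)] an equivariant diffeomorphism of $U$ with compact support that preserves every orbit of $Z_i$ has class $0$.
\end{itemize}
On $O$ we have $X_i=(Z_i-Z_0)/\delta$. So Lemma \ref{lem:gen}, applied to $\beta F$, gives:
\begin{itemize}
\item[(b)] on $O$, every smooth equivariant map $F:U\to V$ is a combination of $Z_0,\dots,Z_m$ with smooth invariant coefficients, and the same holds with parameters.
\end{itemize}

\emph{Second step: the factorization.} For $a=(a_0,\dots,a_m)\in\R^{m+1}$ and $x\in U$, let
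$$\Phi_j(x,a)=Z_j^{a_j}\circ\dots\circ Z_0^{a_0}(x).$$
Taylor's formula in $a$ gives
$$\Phi_m(x,a)=x+\sum_i a_iZ_i(x)+\sum_{i,j}a_ia_jY_{ij}(x,a),$$
with $Y_{ij}$ smooth and equivariant in $x$. Apply (b) to the $Y_{ij}$ and to $(f_s-\id)/s$. For $x\in O$ we obtain
$$\Phi_m(x,a)=x+\sum_i b_i(x,a)Z_i(x),\qquad f_s(x)=x+s\sum_i e_i(x,s)Z_i(x).$$
Here $b$ and $e$ are smooth and invariant in $x$, and $b(x,a)=a+O(|a|^2)$. Multiplying $e$ by an invariant cutoff, we may assume that it vanishes for $x$ outside a compact set $K\subset O$.

By the implicit function theorem in $\R^{m+1}$, for small $s$ the equation
$$b(x,a)=s\,e(x,s)$$
has a unique small solution $a=a(x,s)$, and this solution is smooth. By uniqueness it is invariant, and it vanishes when $s=0$ or $x\notin K$. Extend it by zero to $U$, and set $F_j(x)=\Phi_j(x,a(x,s))$ and $F_{-1}=\id$. Then $F_m=f_s$.

The maps $F_j$ are equivariant and equal to the identity outside $K$. They tend to the identity in $C^1$ as $s\to0$, so they are diffeomorphisms for small $s$. By construction $F_jF_{j-1}^{-1}$ moves each point along its $Z_j$-orbit. Now (a) gives
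$$\cl{f_s}=\sum_{j=0}^m\cl{F_jF_{j-1}^{-1}}=0.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{th:main} (2)}

Assume that $V^G=0$. Fix an invariant function $\beta$, supported in the unit ball and equal to $1$ near $0$. In polar coordinates $V\setminus\{0\}$ is the product of the unit sphere with $\R$. So $\D_G(V\setminus\{0\})$, which is a subgroup of $\D_G(V)$, is perfect by Theorem \ref{th:prod}.

\begin{prop}\label{prop:origin}
If $(f_s)$ is a compactly supported isotopy of $V$ with $df_s(0)=1$ for all $s$, then $\cl{f_1}=0$.
\end{prop}

\begin{proof}
Reparametrize the isotopy to be stationary near its ends, and let $Y_\sigma$, $0\le\sigma\le1$, be the vector field generating it. Then $Y_\sigma(0)=0$ and $dY_\sigma(0)=0$. Let $\mu(x)=2x$, and extend $Y_\sigma$ to all $\sigma\ge0$ by
$$Y_{\sigma+1}=\mu_*Y_\sigma,\qquad\text{so that}\qquad Y_{\sigma+n}(x)=2^nY_\sigma(2^{-n}x).$$
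Because $Y_\sigma(x)=O(|x|^2)$, the field $Y_\sigma(x)$ and each of its partial derivatives in $(\sigma,x)$ are $O(2^{-\sigma})$ on the unit ball.

For $0\le s\le1$, let $R_s$ be the flow of $s\beta Y_\sigma$ from $\sigma=0$ to $\sigma=\infty$. The substitution $\sigma=\tan\vartheta$ turns this into the flow over $[0,\pi/2]$ of a smooth vector field, flat at $\vartheta=\pi/2$. Hence $(R_s)$ is a well-defined compactly supported isotopy. Let $g_s$ be the flow of $sY_\sigma$ from $\sigma=0$ to $\sigma=1$. Then $(g_s)$ is a compactly supported isotopy with $g_1=f_1$.

On the unit ball $|Y_\sigma(x)|\le C2^{-\sigma}|x|$. So all trajectories that start close enough to $0$ stay where $\beta=1$. Splitting their time interval at $\sigma=1$ gives
$$R_s=(\mu R_s\mu^{-1})\circ g_s$$
on a neighborhood of $0$ independent of $s$. Thus $R_s^{-1}(\mu R_s\mu^{-1})g_s$ is a compactly supported isotopy of $V\setminus\{0\}$, and its end has class $0$. By Lemma \ref{lem:conj}, $\cl{\mu R_1\mu^{-1}}=\cl{R_1}$. Therefore $\cl{f_1}=0$.
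\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} {\rm(2)}]
We construct an inverse of the map induced by $\ell$. For a smooth path $a=(a_s)$ in $A$ starting at $1$, let $(\hat a_s)$ be the isotopy generated by the field $\beta(x)\,\dot a_sa_s^{-1}x$. Then $d\hat a_s(0)=a_s$. Put $\theta(a)=\cl{\hat a_1}$.

If $(f_s)$ is any compactly supported isotopy with $df_s(0)=a_s$, then Proposition \ref{prop:origin}, applied to $f_s^{-1}\hat a_s$, gives
\begin{equation}\label{eq}
\cl{f_1}=\theta(a).
\end{equation}
Taking $f_s=\hat a_s\hat b_s$ shows that $\theta(ab)=\theta(a)+\theta(b)$. If $a^u$ is a smooth homotopy of paths with fixed ends, then $u\mapsto\hat a^u_1(\hat a^0_1)^{-1}$ is an isotopy with derivative $1$ at the origin. By Proposition \ref{prop:origin} again, $\theta(a^1)=\theta(a^0)$.

So $\theta$ is a homomorphism from $\tilde A$ to an abelian group, and it factors through $H_1(\tilde A)$. By \eqref{eq} it vanishes on $\Lambda$, and $\theta(\ell(f))=\cl f$ for all $f\in\D_G(V)$. By definition, $\ell(\hat a_1)$ is the class of $a$. Hence $\ell$ and $\theta$ induce mutually inverse isomorphisms. Under them, $\mathfrak D_*$ becomes the projection $H_1(\tilde A)/\Lambda\to H_1(\tilde A)/\Pi$, which is onto with kernel $\Pi/\Lambda$.
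\end{proof}

\begin{rem}
The finiteness of $G$ was needed only in Lemma \ref{lem:gen}. For a compact Lie group, it is known that finitely many equivariant polynomial maps generate the smooth equivariant maps over the smooth invariant functions \cite{P}. Parameters can be included as a trivial summand. With this result in place of Lemma \ref{lem:gen}, the same proof gives Theorem \ref{th:main} for compact Lie groups. The group $H_1(\tilde A)=\R^{d-d_2}\times\C^{d_2}$ is the one that Schwarz \cite{Sc} obtains for vector fields.
\end{rem}

\begin{thebibliography}{HRT}

\bibitem[AF]{AF} K. Abe and K. Fukui, \emph{The first homology of the group of equivariant diffeomorphisms and its applications}, arXiv:math/0703320. All statements and numbers quoted refer to the arXiv version.

\bibitem[AC]{AC} A. Agrachev and M. Caponigro, \emph{Families of vector fields which generate the group of diffeomorphisms}, arXiv:0804.4403.

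\bibitem[EM]{EM} D. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.

\bibitem[HRT]{HRT} S. Haller, T. Rybicki and J. Teichmann, \emph{Smooth perfectness for the group of diffeomorphisms}, arXiv:math/0409605.

\bibitem[HT]{HT} S. Haller and J. Teichmann, \emph{Smooth perfectness through decomposition of diffeomorphisms into fiber preserving ones}, arXiv:math/0110041.

\bibitem[H1]{H1} M. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem[H2]{H2} M. Herman, \emph{Simple proofs of local conjugacy theorems for diffeomorphisms of the circle with almost every rotation number}, Bol. Soc. Brasil. Mat. 16 (1985), 45--83.

\bibitem[K]{K} P. Kergin, \emph{A natural interpolation of $C^K$ functions}, J. Approx. Theory 29 (1980), 278--293.

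\bibitem[Man]{Man} K. Mann, \emph{A short proof that $\mathrm{Diff}_c(M)$ is perfect}, New York J. Math. 22 (2016), 49--55.

\bibitem[Mat]{Mat} J. Mather, \emph{Commutators of diffeomorphisms}, Comment. Math. Helv. 49 (1974), 512--528.

\bibitem[P]{P} V. Po\'enaru, \emph{Singularit\'es $C^\infty$ en pr\'esence de sym\'etrie}, Lecture Notes in Math. 510, Springer, 1976.

\bibitem[Sc]{Sc} G. W. Schwarz, \emph{Homology of equivariant vector fields}, arXiv:math/0609081.

\bibitem[St]{St} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. 79 (1957), 809--824.

\bibitem[Th]{Th} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974), 304--307.

\end{thebibliography}

\end{document}
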